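\documentclass[sigconf,nonacm]{acmart}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title{Bamboo Trimming Without Potential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In bamboo trimming, $n$ bamboo grow at fixed rates
$h_1\ge\cdots\ge h_n$ that sum to $1$, and a player may cut one of them
to the ground in each step. The player wants to keep the greatest
height, or backlog, small. Kuszmaul (SPAA 2022) analyzed three simple
rules for doing so. For \textbf{Reduce-Max}, which cuts a tallest
bamboo, he used a potential function to bound the backlog by $4-h_1$.

We prove this bound by comparing the maximum height with a fixed
sequence of numbers and counting the cuts in a single window of time.
The proof has no potential function, no inductive invariant and no
cases. A different sequence lowers the bound to $e<2.72$. We also
shorten the proofs of Kuszmaul's other two upper bounds, $x+1$ for
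\textbf{Reduce-Fastest}$(x)$ with $x\ge2$ and $2$ for the
\textbf{Deadline-Driven Strategy}.
\end{abstract}

\maketitle

\section{Introduction}

In the \defn{cup game}, an adversary repeatedly divides a unit of water
among $n$ cups, and a player answers each time by taking up to a unit
out of one cup. Always choosing a fullest cup keeps every fill at
$O(\log n)$ \cite{DietzSl87,Adler03}. This rule can do equally badly in
the \defn{fixed-rate cup game}, where the adversary must use the same
division in every step \cite{Adler03}.

\defn{Bamboo trimming} \cite{Gasieniec17} is the fixed-rate game with a
stronger player, who empties the chosen cup completely. The cups become
bamboo $b_1,\ldots,b_n$, initially of height $0$, with growth rates
$h_1\ge\cdots\ge h_n>0$. We need only assume that $\sum_j h_j\le1$. In
each step $t=1,2,\ldots$, every $b_j$ grows by $h_j$, and the player
may then cut one bamboo to height $0$. The \defn{backlog} is the
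supremum of all heights that occur. Backlog $2$ is always achievable
\cite{Gasieniec17}, and the rates $1-\varepsilon,\varepsilon$ show that
no smaller constant is.

\subsection{Simple algorithms and their analyses}

Three rules have received particular attention. We allow each of them
to break ties arbitrarily.
\begin{itemize}
\item \textbf{Reduce-Max} cuts a tallest bamboo.
\item \textbf{Reduce-Fastest}$(x)$ cuts a fastest bamboo among those of
height at least $x$, if there are any.
\item The \textbf{Deadline-Driven Strategy} considers the bamboo of
height at least $1$, if there are any, and cuts one that would reach
height $2$ first.
\end{itemize}

The first constant bound for \textbf{Reduce-Max} was $9$, due to
Bil\`o, Gual\`a, Leucci, Proietti and Scornavacca \cite{Bilo22}.
Kuszmaul \cite{Kuszmaul22} lowered it to $4-h_1$. He also proved that
\textbf{Reduce-Fastest}$(x)$ has worst-case backlog exactly $x+1$ when
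$x\ge2$, and that the \textbf{Deadline-Driven Strategy} achieves the
optimal backlog $2$.

Experiments had suggested that \textbf{Reduce-Max} is optimal as well
\cite{DEmidio19}. Jasi\'nska and Kuszmaul \cite{JasinskaKu26} recently
refuted this with an instance on which it reaches height $2.076$. They
list $4$ as the best known upper bound.

\subsection{Our Results}

Our main result is a short proof of Kuszmaul's $4-h_1$ bound
(Theorem~\ref{thm:max}). If some bamboo grows too tall, we look back to
the last time at which the maximum height was below a certain fixed
barrier. Only fast bamboo can have been cut since then. There are too
few of these, so the cuts must have removed more bamboo than had time
to grow.

Our second result is that a better barrier gives the bound $e$
(Theorem~\ref{thm:e}). To our knowledge this is the first constant
below $4$ for \textbf{Reduce-Max}. It places the worst-case backlog in
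the interval $[2.076,e]$.

Finally, we derive the other two upper bounds of \cite{Kuszmaul22} from
one averaging observation (Theorems~\ref{thm:fastest}
and~\ref{thm:deadline}). We do not revisit that paper's lower bounds
for \textbf{Reduce-Fastest}$(x)$ with $x<2$. None of our proofs relies
on an outside result.

\subsection{The Relationship to Earlier Proofs}

Kuszmaul's analysis of \textbf{Reduce-Max} attaches a truncated volume
to every prefix $b_1,\ldots,b_i$ and builds a potential from each
volume. It proves an invariant for all prefixes at once by a three-case
induction on time, and a last step passes from heights after a cut to
heights before it. Our proof takes two things from it: the threshold
$2$, and the idea of using each growth rate twice. Here they serve to
define a sequence that does not depend on the state of the garden, so
there is nothing to maintain.

Counting first and repeated cuts in a window is an idea of Bil\`o et
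al.\ \cite{Bilo22}. They apply it to each dyadic class of rates and sum
a recurrence over the classes. The barrier is what lets us use just one
window, with no classes and no recurrence.

Sections~\ref{sec:fastest} and~\ref{sec:deadline} streamline known
arguments. The first follows Kuszmaul's comparison of the number of
cuts of a bamboo with its rate. The second follows the busy-interval
argument of Liu and Layland \cite{LiuLa73}, as adapted in
\cite{Kuszmaul22}.

\section{Reduce-Max}

Throughout the paper, $a_j(t)$ is the height of $b_j$ in step $t$,
after the growth and \emph{before} the cut, with $a_j(0)=0$. Let
$M_t=\max_j a_j(t)$, so that \textbf{Reduce-Max} removes exactly $M_t$
in step $t$. We set $h_j=0$ for $j>n$.

\begin{theorem}\label{thm:max}
Under \textbf{Reduce-Max}, no bamboo ever reaches height $4-h_1$. In
particular, the backlog is strictly below $4$.
\end{theorem}

\begin{proof}
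Let $r_1,r_2,r_3,\ldots$ be the nonincreasing sequence
$h_1,h_2,h_2,\allowbreak h_3,h_3,\ldots$, so that
$r_s=h_{\lfloor s/2\rfloor+1}$. Define the \defn{barrier}
\[
  y_s=2+r_{s+1}+r_{s+2}+\cdots \qquad (s\ge0).
\]
Then $y_0\le4-h_1$. Suppose that $M_T\ge y_0$ for some $T$, and take
the least $s\ge0$ with $M_{T-s}<y_s$. Since $M_0=0$, it exists and
$1\le s\le T$. Call the $s$ steps $T-s+1,\ldots,T$ the \defn{window}.

Suppose that $b_j$ is cut in step $T-u$ of the window. Its height is
then $M_{T-u}\ge y_u$, while in step $T-s$ it was below $y_s$. Hence
\begin{equation}\label{eq:fast}
  (s-u)h_j>y_u-y_s=r_{u+1}+\cdots+r_s\ge(s-u)r_s .
\end{equation}
So $h_j>h_{\lfloor s/2\rfloor+1}$, which forces $j\le s/2$.

At least $s/2$ of the $s$ cuts in the window are therefore made on a
bamboo that was already cut in the window. Each such cut removes at
least $2$ units, all grown during the window's last $s-1$ steps.
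Together they remove at least $s$ units, but at most $s-1$ units grow
in those steps. This is a contradiction.
\end{proof}

That completes the proof of Kuszmaul's bound. To improve it, we
account for the amount removed by every cut in the window, and we
reshape the barrier to match.

\begin{theorem}\label{thm:e}
Under \textbf{Reduce-Max}, no bamboo ever reaches height $e$.
\end{theorem}

\begin{proof}
The function
\[
  \varphi(z)=\int_z^e\ln v\,dv=z-z\ln z
\]
decreases from $1$ to $0$ on $[1,e]$. Choose
$e=z_0>z_1>\cdots>z_n\ge1$ with $\varphi(z_k)=h_1+\cdots+h_k$. Our
barrier is the continuous function $y(u)$, for real $u\ge0$, that
starts at $z_0$, falls from $z_{k-1}$ to $z_k$ at speed $h_k$ for
$k=1,\ldots,n$ in turn, and then stays at $z_n$. The integral of
$\ln y(u)$ over the $k$th of these linear pieces is
\begin{equation}\label{eq:piece}
  \frac1{h_k}\int_{z_k}^{z_{k-1}}\ln v\,dv
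  =\frac{\varphi(z_k)-\varphi(z_{k-1})}{h_k}=1 .
\end{equation}

Suppose that $M_T\ge e$, and take the least integer $s\ge0$ with
$M_{T-s}<y(s)$. Again $1\le s\le T$, and the window consists of the
steps $T-s+1,\ldots,T$. Let $w=y(s)$, and let $k$ be the largest index
with $z_k\ge w$. The first $k$ pieces lie within $[0,s]$, so
\eqref{eq:piece} and $y\ge1$ give the first of the bounds
\begin{equation}\label{eq:k}
  k\le\int_0^s\ln y(u)\,du,
  \qquad h_1+\cdots+h_k\le\varphi(w).
\end{equation}
The second holds because $\varphi$ is decreasing.

On $[0,s]$ the barrier falls at speed at least $h_{k+1}$. As in
\eqref{eq:fast}, a bamboo $b_j$ cut in step $T-u$ of the window
satisfies
\[
  (s-u)h_j>y(u)-y(s)\ge(s-u)h_{k+1}.
\]
Thus only $b_1,\ldots,b_k$ are cut in the window, and $k\ge1$. Each of
them enters the window with height below $w$, so the total amount
removed is less than $kw+s(h_1+\cdots+h_k)$. On the other hand, this
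total is at least $y(0)+\cdots+y(s-1)\ge\int_0^s y(u)\,du$. By
\eqref{eq:k},
\begin{align*}
  \int_0^s y(u)\,du
  &<w\int_0^s\ln y(u)\,du+s(w-w\ln w)\\
  &=\int_0^s w\Bigl(1+\ln\frac{y(u)}{w}\Bigr)du .
\end{align*}
This contradicts the inequality $1+\ln v\le v$.
\end{proof}

\section{Reduce-Fastest}\label{sec:fastest}

Both remaining proofs use the following observation.

\begin{lemma}\label{lem:avg}
Suppose that each of $s\ge1$ steps is assigned to a bamboo, and that
$b_j$ receives $m_j$ of them. Then some $j$ with $m_j\ge1$ has
$m_j\ge sh_j$.
\end{lemma}

\begin{proof}
Otherwise, summing over the $j$ with $m_j\ge1$ gives
$s<s\sum_j h_j\le s$.
\end{proof}

\begin{theorem}\label{thm:fastest}
If $x\ge2$, then under \textbf{Reduce-Fastest}$(x)$ no bamboo ever
reaches height $x+1$.
\end{theorem}

\begin{proof}
Suppose that $a_i(T)\ge x+1$. Let $t<T$ be the last step at whose end
$b_i$ has height below $x$, allowing $t=0$, and put $s=T-t$. Then
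$sh_i>1$. In each step strictly between $t$ and $T$, the algorithm
passes over $b_i$ and cuts another bamboo that is at least as fast.
Assign each such step to the bamboo cut in it, and assign step $T$ to
$b_i$.

If $m_j=1$, then $m_j<sh_i\le sh_j$. If $m_j\ge2$, then $b_j$ regrows
to height at least $x$ on $m_j-1$ occasions within fewer than $s$
steps, so $m_j\le x(m_j-1)<sh_j$. This contradicts
Lemma~\ref{lem:avg}.
\end{proof}

The matching example in \cite{Kuszmaul22} has $n$ bamboo of rate $1/n$.
They all reach height $x$ in the same step, so one of them must wait
$n-1$ further steps and grows to at least $x+1-1/n$.

\section{Deadline-Driven Strategy}\label{sec:deadline}

This rule is the earliest-deadline scheduler of Liu and Layland
\cite{LiuLa73}. Its guarantee holds for the fixed-rate cup game as
well; see \cite{Kuszmaul22} for the history. We treat both games
together, using the language of bamboo. The rule only selects heights
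of at least $1$, so in either game a cut removes at least one unit. We
need nothing else about cuts.

\begin{theorem}\label{thm:deadline}
Under the \textbf{Deadline-Driven Strategy}, no height ever reaches
$2$, either in bamboo trimming or in the fixed-rate cup game.
\end{theorem}

\begin{proof}
Suppose that $T$ is the first step in which some $a_i(T)\ge2$. For
$u\le T$, let
\[
  p_j(u)=a_j(u)+(T-u)h_j
\]
be the height that $b_j$ would have in step $T$ if left alone. Growth
does not change $p_j$, and each cut of $b_j$ lowers it by at least $1$.
Call $b_j$ \defn{urgent} in step $u$ if $p_j(u)\ge2$.

Let $t<T$ be the last step in which no urgent bamboo is cut, allowing
$t=0$, and put $s=T-t$. Every bamboo that is urgent in step $t$ has
$a_j(t)<1$, since the rule cuts an urgent bamboo whenever one of height
at least $1$ exists. Assign each step strictly between $t$ and $T$ to
the bamboo cut in it, and assign step $T$ to $b_i$.

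Suppose that $m_j\ge1$. Then $b_j$ is still urgent in the last step
assigned to it, after being cut in the other $m_j-1$. Hence
$p_j(t)\ge m_j+1\ge2$. So $b_j$ is urgent in step $t$, and
\[
  sh_j=p_j(t)-a_j(t)>m_j .
\]
This contradicts Lemma~\ref{lem:avg}.
\end{proof}

\end{document}
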